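\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ICIC}{\textrm{ICIC}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Emp}{\mathsf{Empty}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\SN}{\mathsf{SN}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\tyof}{\mathsf{type}}
\newcommand{\infer}{\mathsf{infer}}
\newcommand{\imax}{\mathsf{imax}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Dec}{\mathbb{D}}
\newcommand{\dec}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
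\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\case}[1]{\par\smallskip\noindent\emph{#1}\ }

\title{On Irrelevance and Large Eliminations in\\ Impredicative Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parametric function argument may influence the type of the result but not
the result itself, so a type checker would like to erase it before comparing
terms. Miquel justified this for the Calculus of Constructions with universes,
in a calculus without inductive types. We consider the extension by inductive
families and large eliminations, with an impredicative sort that contains
data and a cumulative hierarchy above it. We prove that erased terms are
strongly normalizing, that the calculus is consistent, and that type checking
is decidable. Inductive types in the impredicative sort may have arbitrarily
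large fields and still eliminate into every universe, provided those fields
are irrelevant. The results come from one untyped realizability model, which
also justifies classical reasoning in erased positions.
\end{abstract}

\section{Introduction and Related Work}

The length of a vector, the element type of a list and the motive of an
induction are needed to type a program, but not to run it. A dependently typed
language can do more than drop such arguments at compilation: it can ignore
them whenever it compares two terms. Programs that differ only in their static
parts are then interchangeable in types.

There are two established ways to arrange this. In Pfenning's modal type
theory~\cite{Pfe01}, the argument of an irrelevant function $(x\div A)\to B$
must be irrelevant in $B$ as well. This suits proofs, but excludes lengths and
element types. Miquel's Implicit Calculus of Constructions
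(ICC)~\cite{Miq01a} lets $B$ depend on $x$ without restriction. Such an
argument is called \emph{parametric}. The calculus ICC$^*$ of Barras and
Bernardo~\cite{BB08} and the Erasure Pure Type Systems of Mishra-Linger and
Sheard~\cite{MLS08} are annotated versions of this idea, in which conversion
compares erasures.

Abel and Scherer~\cite{AS12} developed the meta-theory of Pfenning's
irrelevance with predicative universes. They left the parametric case open,
and pointed out that none of these three calculi had an account of
\emph{large eliminations}, that is, of types computed by recursion on data.
The difficulty is that conversion modulo erasure compares subterms of
different types. A model must therefore give a term one meaning at all of its
types. With an impredicative sort, the terms in question include type
operators, whose meanings are arbitrary functions on reducibility candidates.
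With large eliminations, these operators also inspect data.

In this article we define the \emph{Implicit Calculus of Inductive
Constructions} \ICIC{} (Sec.~\ref{sec:syntax}) and a type checking algorithm
for it (Sec.~\ref{sec:algo}). We construct a model (Sec.~\ref{sec:model}) and
interpret inductive families in it (Sec.~\ref{sec:ind}). This yields strong
normalization, consistency, canonicity and decidability
(Sec.~\ref{sec:meta}). Consistency and canonicity survive the addition of
classical axioms and of recursion on erased accessibility proofs
(Sec.~\ref{sec:ext}).

\subsection*{Contribution and Related Work}

We know of no earlier normalization proof for a calculus that has
impredicativity, conversion modulo parametric arguments, and large
eliminations together. Miquel~\cite{Miq00,Miq01b} treats the first two.
Mishra-Linger~\cite{ML08} adds inductive types without a normalization proof.
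Sj\"oberg and Stump~\cite{SS10} combine a form of implicit product with large
eliminations, and give up normalization of open terms. Choudhury, Eades and
Weirich~\cite{CEW22} obtain decidability by a translation into ICC$^*$, which
restricts their argument to function types. Cedille simulates large
eliminations~\cite{JMS21}. On the predicative side, Abel, Vezzosi and
Winterhalter~\cite{AVW17} treat parametric size arguments, and Liu, Chan and
Weirich~\cite{LCW25} prove consistency and normalization for a calculus that
tracks irrelevance by dependency levels. Predicative logical relations are
defined by induction on types, which an impredicative sort rules out.

Monnier and Bos~\cite{MB20} proposed to lift the usual ban on large
elimination of impredicative inductive types when the offending fields are
erasable. Their proposal came without a model. \ICIC{} adopts this rule, and
our theorems show that it is safe.

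The model draws on several sources. From Miquel we take the idea of a domain
in which types are atomic values and continuity is measured by an inaccessible
cardinal. Pairing a term with a set-theoretic meaning is the method of
Altenkirch's $\Lambda$-sets~\cite{Alt93}. Letting types depend on terms up to
conversion follows Werner~\cite{Wer94}. Functions on stacks give an
extensional $\lambda$-model as in Streicher and Reus~\cite{SR98}. What we add
is the way these fit together. A value is a program with an untyped
\emph{decoration}. Data is read from the program, and semantic types are read
from the decoration. The universe of a type is determined by how much of a
decoration one must see to recognize its elements. For the impredicative sort
one need see nothing. This explains both its closure under all products and
the rule of Monnier and Bos.

We work in ZFC with inaccessible cardinals
$\kappa_1<\kappa_2<\cdots$ and one more, $\kappa$, above them.

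\section{The Implicit Calculus of Inductive Constructions}
\label{sec:syntax}

\paragraph{Expressions and programs.}
The user writes annotated \emph{expressions}. Computation takes place on their
erasures, which we call \emph{programs}. A mark $\star$ is either $:$
(relevant) or $\div$ (irrelevant).
\[
\begin{array}{rcll}
C &::=& D \mid c \mid \E_D^j & \text{family, constructor, eliminator}\\
M,N,A,B &::=& x \mid \Set_i \mid (x\star A)\to B \mid \lambda x\star A.\,M
   \mid M\,{}^\star N \mid C & \text{expressions}\\
t,u,T,U &::=& x \mid \Set_i \mid (x\star U)\to T \mid \lambda x.\,t
   \mid t\,u \mid D \mid c \mid \E_D & \text{programs}
\end{array}
\]
Erasure $|M|$ commutes with function types and fixes variables, sorts, $D$ and
$c$. Its other clauses are $|\E_D^j|=\E_D$ and
\[
|\lambda x{:}A.M|=\lambda x.|M|,\qquad |M\,{}^{:}N|=|M|\,|N|,\qquad
|\lambda x{\div}A.M|=|M|,\qquad |M\,{}^{\div}N|=|M|.
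\]

\paragraph{Conversion and cumulativity.}
Reduction of programs is the compatible closure of $\beta$, of
$\eta$-contraction, and of the rule $\iota$ given in Sec.~\ref{sec:decl}. We
write $\approx$ for convertibility. Subtyping $\preceq$ is the least
transitive relation that contains $\approx$ and $\Set_i\preceq\Set_{i+1}$,
such that $T\preceq T'$ implies $(x\star U)\to T\preceq(x\star U)\to T'$.

\subsection{Rules}

A context $\Gamma$ is a list of declarations $x:A$. The judgement
$\Gamma\vdash M:T$ assigns a program $T$ to an expression $M$. Let
$\imax(i,0)=0$, and $\imax(i,j)=\max(i,j)$ for $j\geq1$, so that $\Set_0$ is
impredicative.
\begin{gather*}
\frac{(x:A)\in\Gamma}{\Gamma\vdash x:|A|}
\qquad
\frac{}{\Gamma\vdash\Set_i:\Set_{i+1}}
\qquad
\frac{}{\Gamma\vdash C:\tyof(C)}
\qquad
\frac{\Gamma\vdash M:T\quad T\preceq T'}{\Gamma\vdash M:T'}
\\[1.5ex]
\frac{\Gamma\vdash A:\Set_i\quad \Gamma,x:A\vdash B:\Set_j}
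     {\Gamma\vdash (x\star A)\to B:\Set_{\imax(i,j)}}
\qquad
\frac{\Gamma\vdash M:(x\star U)\to T\quad \Gamma\vdash N:U}
     {\Gamma\vdash M\,{}^\star N:T[|N|/x]}
\\[1.5ex]
\frac{\Gamma\vdash A:\Set_i\quad \Gamma,x:A\vdash M:T\quad
      x\notin\FV|M|\text{ if $\star$ is $\div$}}
     {\Gamma\vdash\lambda x\star A.M:(x\star|A|)\to T}
\end{gather*}
A context is \emph{well-formed} if each of its types has a sort in the
preceding context.

Types are kept in erased form, since nothing else about them is ever used.
The subsumption rule has no premise on the well-formedness of $T'$. Both
choices make the calculus more liberal: a derivation in the style of ICC$^*$,
with annotated types and the usual extra premises, becomes one of ours by
erasing the types and dropping those premises. Our normalization and
consistency theorems thus apply to that presentation too.

\subsection{Inductive families}\label{sec:decl}

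A \emph{telescope} $\Delta$ is a list of marked declarations $(x\star A)$. It
serves as a context by forgetting the marks. We write $\Delta^+$ for the list
of its relevant variables and $\Delta\to T$ for the iterated function type.
The same type with every binder made irrelevant is $\forall\Delta.\,T$. When
an expression occurs inside a program, its erasure is meant.

We fix a finite sequence of declarations in the style of Dybjer~\cite{Dyb94},
each mentioning only constants of earlier ones. The declaration of a family
$D$ consists of the following data.
\begin{itemize}
\item A level $i$, and telescopes $\Phi$ of parameters and $\Theta$ of
indices, all relevant, with $\Phi\Theta$ well-formed.
\item For each of finitely many constructors $c$, a telescope $\Delta$ of
fields with $\Phi\Delta$ well-formed, and indices
$\Phi\Delta\vdash\vec u:\Theta$.
\item For each of the finitely many recursive fields $r_l$ of $c$, a telescope
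$\Xi_l$ with $\Phi\Delta\Xi_l$ well-formed, and indices
$\Phi\Delta\Xi_l\vdash\vec u_l:\Theta$.
\end{itemize}
The marks in $\Delta$ and $\Xi_l$ are arbitrary. If $i\geq1$, all their types
must have sort $\Set_i$. If $i=0$, there is no restriction. The declaration is
\emph{strong} if $i\geq1$, or if the type of every \emph{relevant} entry of
every $\Delta$ has sort $\Set_0$. The eliminator $\E_D^0$ is always present,
and $\E_D^j$ for $j\geq1$ is present if the declaration is strong. With
$R_l=\Xi_l\to D\,\Phi^+\vec u_l$, the constants have these types:
\begin{align*}
\tyof(D)&=\Phi\to\Theta\to\Set_i,\\
\tyof(c)&=\forall\Phi.\ \Delta\to(r_l:R_l)_l\to D\,\Phi^+\vec u,\\
\tyof(\E_D^j)&=\forall\Phi.\ \forall(P:\Theta\to D\,\Phi^+\Theta^+\to\Set_j).\
  (b_c:B_c)_c\to{}\\
&\qquad\forall\Theta.\ (z:D\,\Phi^+\Theta^+)\to P\,\Theta^+z,\\
B_c&=\Delta\to(r_l:R_l)_l\to
  \bigl(h_l:\Xi_l\to P\,\vec u_l\,(r_l\,\Xi_l^+)\bigr)_l\to
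  P\,\vec u\,(c\,\Delta^+\vec r\,).
\end{align*}
The computation rule is
\[
\E_D\,\vec b\,(c\,\vec a\,\vec r\,)\longrightarrow b_c\,\vec a\,\vec r\,\vec h,
\qquad h_l=\lambda\Xi_l^+.\ \E_D\,\vec b\,(r_l\,\Xi_l^+),
\tag{$\iota$}
\]
where $\vec a$ has the length of $\Delta^+$.

\subsection{Examples}

\begin{exa}[Data]
$\Emp$, $\Bool$, $\Nat$, $\Sigma$- and W-types have strong declarations. So do
vectors whose constructor takes the length as an irrelevant field. Equality
and accessibility on a type of any level are strong families in $\Set_0$.
Making one field of a $\Sigma$-type irrelevant gives a subset type or a union
type.
\end{exa}

\begin{exa}[Large eliminations]
Define $T:\Bool\to\Set_0$ by recursion, with
$T\,\mathsf{true}\approx\Bool\to\Bool$ and $T\,\mathsf{false}\approx\Bool$.
Assume $F:(b\div\Bool)\to(T\,b\to T\,b)\to\Set_0$. The types
\[
F\,{}^\div\mathsf{false}\ (\lambda x{:}\Bool.\,x)
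\qquad\text{and}\qquad
F\,{}^\div\mathsf{true}\ (\lambda x{:}\Bool\to\Bool.\,\lambda y{:}\Bool.\,x\,y)
\]
have convertible erasures, although the two functions have different types.
This example led Abel and Scherer to exclude the type of $F$
\cite[Sec.~2.3]{AS12}. \ICIC{} admits it.
\end{exa}

\begin{exa}[Large irrelevant fields]
For $A:\Set_i$, declare the squash $\|A\|:\Set_0$ with constructor
$\mathsf{sq}:(a\div A)\to\|A\|$. Declare $\mathsf{Obj}:\Set_0$ with
constructor
\[
\mathsf{pack}:(X\div\Set_0)\to X\to(X\to X)\to(X\to\Nat)\to\mathsf{Obj}.
\]
Both declarations are strong, so both types eliminate into every universe.
\end{exa}

\section{Reduction and Algorithmic Typing}\label{sec:algo}

Evaluation contexts are given by
$K::=[\,]\mid K\,u\mid\E_D\,\vec b\,K$, with one branch in $\vec b$ for each
constructor of $D$. Let $\SN$ be the set of strongly normalizing programs.

\begin{lem}[Confluence]\label{lem:cr}
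Reduction is confluent. Consequently:
\begin{enumerate}
\item Distinct sorts are not convertible, nor is a sort convertible to a
function type. Convertible function types have the same mark and convertible
components.
\item If $c\,\vec a\approx c'\,\vec a'$, then $c=c'$ and
$\vec a\approx\vec a'$ componentwise.
\item No $K[x]$ is convertible to any $c\,\vec a$.
\end{enumerate}
\end{lem}
\begin{proof}
A left-linear higher-order pattern rewrite system whose critical pairs are
trivial is confluent~\cite{OR94}. Our rules are left-linear, and the only
critical pairs are the two trivial ones between $\beta$ and $\eta$. The
consequences hold because each of the listed shapes is preserved by reduction.
\end{proof}

\begin{lem}[Subtyping]\label{lem:sub}
$T\preceq T'$ iff either $T\approx T'$, or $T\approx\Delta\to\Set_i$ and
$T'\approx\Delta\to\Set_j$ for some $i<j$ and some telescope $\Delta$ of
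programs.
\end{lem}
\begin{proof}
The relation on the right is contained in $\preceq$, contains its generators,
and is closed under the rule for function types. It is transitive by
Lemma~\ref{lem:cr}(1).
\end{proof}

In particular, $\preceq$ is stable under substitution. On normal forms it is
decided by a syntactic comparison.

\begin{lem}[Closure properties of $\SN$]\label{lem:sn}\leavevmode
\begin{enumerate}
\item If all arguments and branches in $K$ are in $\SN$, then $K[x]\in\SN$.
\item If $u\in\SN$ and $K[t[u/x]]\in\SN$, then $K[(\lambda x.t)\,u]\in\SN$.
\item If $\vec b,\vec a,\vec r\in\SN$ and
$K[b_c\,\vec a\,\vec r\,\vec h]\in\SN$, then
$K[\E_D\,\vec b\,(c\,\vec a\,\vec r\,)]\in\SN$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), every step takes place inside an argument or branch. In (2) and (3),
the components of $K$ and the programs $t,u$, respectively
$\vec b,\vec a,\vec r$, are in $\SN$. We use induction on the sum of their
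maximal reduction lengths. A step inside one of them yields a program of the
same form, whose contractum is reachable from the given contractum, so the
induction hypothesis applies. Any other step yields the given contractum
itself. This includes an $\eta$-step on $\lambda x.t$ in (2).
\end{proof}

\paragraph{Type inference.}
To \emph{normalize} a program, search its reducts breadth-first for a normal
form. By confluence, this succeeds if the program is convertible to a member
of $\SN$. The procedure $\infer(\Gamma,M)$ follows the rules on variables,
sorts and constants. In the other cases it proceeds as follows, and fails if a
check fails.
\begin{itemize}
\item For $(x\star A)\to B$, check that $\infer(\Gamma,A)$ normalizes to some
$\Set_i$, and then that $\infer((\Gamma,x{:}A),B)$ normalizes to some
$\Set_j$. Return $\Set_{\imax(i,j)}$.
\item For $\lambda x\star A.M$, check $A$ in the same way and check the
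variable condition. Return $(x\star|A|)\to\infer((\Gamma,x{:}A),M)$.
\item For $M\,{}^\star N$, check that $\infer(\Gamma,M)$ normalizes to some
$(x\star U)\to T$, and that the normal form of $\infer(\Gamma,N)$ is a subtype
of $U$. Return $T[|N|/x]$.
\end{itemize}
The algorithm never reduces an annotated expression. Its termination will
follow from the model.

\section{A Model of Decorated Programs}\label{sec:model}

The construction has two \emph{modes}, which we treat together. They differ in
a set $\cS$ of admissible programs and a set $\cN$ of neutral ones.
\begin{itemize}
\item In the \emph{normalization mode}, $\cS=\SN$, and $\cN$ consists of the
programs $K[x]$ in $\SN$.
\item In the \emph{evaluation mode}, $\cS$ contains all programs and $\cN$ is
empty.
\end{itemize}
Write $t\rhd t'$ if $t$ is $K[(\lambda x.t_0)\,u]$ with $u\in\cS$, or
$K[\E_D\,\vec b\,(c\,\vec a\,\vec r\,)]$ with $\vec b,\vec a,\vec r\in\cS$,
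and $t'$ results from contracting the displayed redex. By Lemma~\ref{lem:sn},
$t\rhd t'\in\cS$ implies $t\in\cS$. Moreover, $n\in\cN$ and $u,\vec b\in\cS$
imply $n\,u\in\cN$ and $\E_D\,\vec b\,n\in\cN$.

\subsection{Decorations}

We first solve a domain equation: a decoration is to be a partial function on
infinite stacks of decorated programs. Programs are coded as hereditarily
finite sets, and $\tau$ ranges over their $\approx$-classes $[t]$. A
\emph{bound} $\rho$ is either $0$ or a limit ordinal with
$\omega<\rho<\kappa$.

The following notions are defined together by recursion on rank. A
\emph{pattern} $p\in V_\kappa$ is a sequence $(\tau_n,a_n)_{n<\omega}$, where
each $a_n$ is a set of pairwise coherent tokens. A \emph{token} is a pair
$(p,\alpha)$ with $\alpha\in V_\kappa$.
\begin{itemize}
\item Patterns $p,p'$ are \emph{compatible} if, for all $n$, $\tau_n=\tau'_n$
and $a_n\cup a'_n$ is pairwise coherent.
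\item Tokens $(p,\alpha),(p',\alpha')$ are \emph{coherent} if $\alpha=\alpha'$
or $p,p'$ are incompatible.
\item $(p,\alpha)\leq(p',\alpha')$ if $\alpha=\alpha'$ and, for all $n$,
$\tau_n=\tau'_n$ and $a'_n\subseteq\dn a_n$. Here $\dn a$ is the set of tokens
below some member of $a$.
\end{itemize}
By induction on rank, $\leq$ is a preorder. Also, if $o\leq o'$ and $o'$ is
coherent with $o''$, then so is $o$. Indeed, by induction, a witness to the
incompatibility of the patterns of $o'$ and $o''$ yields one for those of $o$
and $o''$. Hence $\dn a$ is pairwise coherent whenever $a$ is.

A \emph{decoration} is a downward closed, pairwise coherent set of tokens.
The set $\Dec$ of decorations is ordered by inclusion. It has least element
$\emptyset$ and is closed under unions of chains. The \emph{restriction} of
$m\in\Dec$ to a bound is $m\res\rho=\dn(m\cap V_\rho)$. Thus
$m\res0=\emptyset$ and $(m\res\rho)\res\rho=m\res\rho$.

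An \emph{argument} is a pair $(\tau,m)$, and a \emph{stack} $\pi$ is an
$\omega$-sequence of arguments. Order and restriction act on the decorations
and keep the classes fixed. A pattern $p$ generates the stack
$\dn p=(\tau_n,\dn a_n)_n$. A partial function $f$ from stacks to $V_\kappa$
is \emph{continuous} if $f(\pi)=\alpha$ implies that $f$ has value $\alpha$ at
every stack above $\pi$ and at some $\pi\res\rho$.

\begin{lem}[Domain equation]\label{lem:dom}
Let $\hat m(\pi)=\alpha$ if $(p,\alpha)\in m$ for some $p$ with $\dn p$ below
$\pi$. Then $m\mapsto\hat m$ is an order isomorphism from $\Dec$ onto the
continuous partial functions.
\end{lem}
\begin{proof}
Two patterns below one stack are compatible, so $\hat m$ is single-valued. It
is continuous because each pattern lies in some $V_\rho$. Conversely, given
$f$, put $m_f=\{(p,\alpha)\mid f(\dn p)=\alpha\}$. This set is downward closed
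by monotonicity. It is coherent because the union of two compatible patterns
generates a stack above both. We have $m_{\hat m}=m$ since $m$ is downward
closed. We have $\widehat{m_f}=f$ since each $\pi\res\rho$ is generated by a
pattern. Both maps preserve inclusion.
\end{proof}

The \emph{application} $m\cdot w$ to an argument $w$ is the decoration of the
function $\pi\mapsto\hat m(w::\pi)$. Every stack has a first entry, so $m$ is
determined by its applications.

Call a map $g$ from tuples of arguments or decorations to $\Dec$
\emph{continuous} if it is monotone and
$g(\vec w)=\bigcup_\rho g(\vec w\res\rho)$. Since $\kappa$ is inaccessible,
each $g(\vec w)\res\rho'$ is then contained in a single $g(\vec w\res\rho)$.
Hence continuous maps compose. Application is continuous, since each token of
$m\cdot w$ is witnessed by one token of $m$. By Lemma~\ref{lem:dom}, for
continuous $g(\vec w,w)$ there is a unique $m_{\vec w}$ with
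$m_{\vec w}\cdot w=g(\vec w,w)$ for all $w$. Each token of $m_{\vec w}$
corresponds to one token of one value of $g(\vec w,-)$, so $m_{\vec w}$ is
continuous in $\vec w$.

Let $\kk(\alpha)$ be the decoration of the total constant function $\alpha$.
It is maximal, and $\kk(\alpha)\cdot w=\kk(\alpha)$. It is generated by the
tokens whose sets $a_n$ are all empty, so $\kk(\alpha)\res\rho=\kk(\alpha)$
whenever $\alpha\in V_\rho$.

\begin{lem}[Restriction]\label{lem:res}
If $\rho<\rho'$ or $\rho'=0$, then
$(m\cdot(w\res\rho))\res\rho'\subseteq(m\res\rho')\cdot w$.
\end{lem}
\begin{proof}
Let $w=(\tau,n)$, and let $(p,\alpha)\in V_{\rho'}$ be a token of
$m\cdot(w\res\rho)$. Then the token $((\tau,n\cap V_\rho)::p,\alpha)$ is in
$m$. It lies in $V_{\rho'}$, because $\rho'$ is a limit above $\rho$ and
$\omega$. Thus it witnesses $(p,\alpha)\in(m\res\rho')\cdot w$.
\end{proof}

\subsection{Semantic types}

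A \emph{value} is a pair $v=(t,m)$ of a program and a decoration. It is used
as the argument $([t],m)$. We put
\[
(t,m)\,(u,n)=(t\,u,\ m\cdot([u],n)),\qquad (t,m)\res\rho=(t,m\res\rho),
\]
and write $(t,m)\sqsubseteq(t',m')$ if $t\approx t'$ and $m\subseteq m'$.

\begin{defi}
The \emph{code} of a set $X$ of values at a bound $\rho$ is the pair
$(\rho,\{(t,m\cap V_\rho)\mid(t,m)\in X\})$. Let $\varepsilon=\kk(\alpha_0)$,
where $\alpha_0$ is the code of $\cS\times\Dec$ at $0$. A \emph{semantic type}
is a set $X\subseteq\cS\times\Dec$ such that:
\begin{enumerate}
\item[(T1)] If $(t,m)\in X$ and $m\subseteq m'$, then $(t,m')\in X$.
\item[(T2)] If $n\in\cN$, then $(n,\varepsilon)\in X$.
\item[(T3)] If $t\rhd t'$ and $(t',m)\in X$, then $(t,m)\in X$.
\item[(T4)] $X$ has a \emph{support}, that is, a bound $\rho$ such that
$v\in X$ implies $v\res\rho\in X$.
\end{enumerate}
We write $\code X\in V_\kappa$ for the code of $X$ at its least support.
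\end{defi}

By (T1) and (T4), $\code X$ determines $X$, and every bound above a support is
a support. Having support $0$ means that membership depends on the program
alone. In the normalization mode every semantic type is inhabited.

We write $\ty(t,m)=X$ if $m=\kk\code X$ and $t$ is convertible to a member of
$\cS$. Since $\kk\code X$ is maximal, we have the following fact, which we use
throughout.
\begin{equation}\label{eq:rigid}
\text{If $v\sqsubseteq v'$ and $\ty(v)$ is defined, then $\ty(v')=\ty(v)$.}
\end{equation}

Put $\kappa_0=1$ and define the universes by
\[
\cU_i=\{(t,\kk\code X)\mid t\in\cS,\ X\text{ a semantic type with a support}
<\kappa_i\}.
\]
The types in $\cU_0$ are thus those with support $0$.

\begin{lem}[Universes]\label{lem:univ}
$\cU_i$ is a semantic type with a support below $\kappa_{i+1}$, and
$\cU_i\subseteq\cU_{i+1}$.
\end{lem}
\begin{proof}
(T1) holds by maximality, (T2) because $\cS\times\Dec$ is a semantic type with
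support $0$, and (T3) because $\cS$ is closed under $\rhd$-expansion. The codes
involved have rank below $\kappa_i+\omega\cdot2$, which is therefore a support.
\end{proof}

A \emph{family} $F$ over $X$ assigns a semantic type $Fv$ to each $v\in X$,
such that $Fv=Fv'$ whenever $v\sqsubseteq v'$ in $X$. Its two products are
\[
\Pi^{:}(X,F)=\{f\mid\forall v\in X.\ f\,v\in Fv\},\qquad
\Pi^{\div}(X,F)=\{f\mid\forall v\in X.\ f\in Fv\}.
\]

\begin{lem}[Products]\label{lem:prod}
Let $F$ be a family over $X$, and let $\rho$ be a support of $X$.
\begin{enumerate}
\item If $\rho'$ is a support of every $Fv$, and $\rho'>\rho$ or $\rho'=0$,
then $\Pi^\star(X,F)$ is a semantic type with support $\rho'$.
\item Let $\mu$ be $\kappa$ or some $\kappa_i$ with $i\geq1$. If $\rho<\mu$ and
every $Fv$ has a support below $\mu$, then there is such a $\rho'<\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The programs in $\Pi^\star(X,F)$ lie in $\cS$. This is trivial in the
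evaluation mode. In the normalization mode it holds because $X$ is inhabited
and subterms of members of $\SN$ are in $\SN$. For $\Pi^\div$, all four
conditions pass to the intersection. For $\Pi^{:}$, (T1) follows from
monotonicity, (T2) from $\varepsilon\cdot w=\varepsilon$, and (T3) because
$t\rhd t'$ implies $t\,u\rhd t'\,u$. For (T4), let $f\in\Pi^{:}(X,F)$ and
$v\in X$. Then $(f\,(v\res\rho))\res\rho'\in F(v\res\rho)=Fv$. By
Lemma~\ref{lem:res} and (T1), $(f\res\rho')\,v\in Fv$.

(2) We have $Fv=F(v\res\rho)$, there are fewer than $\mu$ values
$v\res\rho$, and $\mu$ is regular.
\end{proof}

\subsection{Interpretation of programs}

An \emph{environment} $\gamma$ maps variables to values, and $t\gamma$ is the
result of substituting their programs into $t$. We define a decoration
$\dec t\gamma$, and put $\val t\gamma=(t\gamma,\dec t\gamma)$. The program $T$
\emph{denotes} under $\gamma$ if $\ty\val T\gamma$ is defined.
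\begin{align*}
\dec x\gamma&=\text{the decoration of }\gamma(x), &
\dec{t\,u}\gamma&=\dec t\gamma\cdot\val u\gamma,\\
\dec{\Set_i}\gamma&=\kk\code{\cU_i}, &
\dec{\lambda x.t}\gamma\cdot v&=\dec t(\gamma,v/x).
\end{align*}
We put $\dec{(x\star U)\to T}\gamma=\kk\code{\Pi^\star(X,F)}$ if
\begin{equation}\label{eq:pi}
X=\ty\val U\gamma\text{ is defined, and }
Fv=\ty\val T(\gamma,v/x)\text{ is defined for all }v\in X,
\end{equation}
and we let it be $\emptyset$ otherwise. Each constant has a fixed decoration,
which we choose after the next lemma.

\begin{lem}[Continuity]\label{lem:cont}
For any decorations of the constants, $\dec t\gamma$ is well defined. It
depends only on the classes and decorations of $\gamma$ on $\FV(t)$, and it is
continuous in $\gamma$.
\end{lem}
\begin{proof}
By induction on $t$. Only function types need an argument. Assume
\eqref{eq:pi}. By the induction hypothesis and \eqref{eq:rigid}, $F$ is a
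family, so its product is a semantic type by Lemma~\ref{lem:prod}. For the
same reason, \eqref{eq:pi} holds with the same $X$ and $F$ at every
$\gamma'\sqsupseteq\gamma$. This gives monotonicity.

Let $\rho$ be a support of $X$. A decoration $\kk(\alpha)$ equals one of its
restrictions. By the induction hypothesis, the equation for $X$, and the
equation for $F(v\res\rho)$ for any one $v\in X$, therefore already hold at
some restriction of $\gamma$. These are fewer than $\kappa$ equations, so they
all hold at a single restriction. There the remaining equations follow by
\eqref{eq:rigid}.
\end{proof}

\paragraph{Constructors and eliminators.}
We use the arguments $\sigma_k=([\Set_k],\emptyset)$ as selectors. For a
constructor $c$ with $n$ relevant arguments, recursive ones included, let
$\dec c\cdot w_1\cdots w_n\cdot(\tau,m)$ be the decoration of $w_k$ if
$\tau=[\Set_k]$ with $1\leq k\leq n$, and $\emptyset$ otherwise.

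The decoration $\dec{\E_D}$ is required to satisfy the following equation.
Suppose that $\tau=[c\,t_1\cdots t_n]$ for a constructor $c$ of $D$ with $n$
relevant arguments. Then $\dec{\E_D}\cdot\vec w\cdot(\tau,m)$ is the decoration
of the right-hand side of $(\iota)$, with $\vec w$ for the branches and
$(t_k,m\cdot\sigma_k)$ for the $k$th argument of $c$. For every other $\tau$
it is $\varepsilon$. This is unambiguous by Lemma~\ref{lem:cr}(2). It has the
form $\dec{\E_D}=G(\dec{\E_D})$ for a monotone map $G:\Dec\to\Dec$, and we
take the least fixed point.

The decorations $\dec D$ remain arbitrary for the rest of this section.

\begin{lem}[Conversion and subtyping]\label{lem:conv}\leavevmode
\begin{enumerate}
\item $\val{t[u/x]}\gamma=\val t(\gamma,\val u\gamma/x)$.
\item If $t\approx t'$, then $\dec t\gamma=\dec{t'}\gamma$.
\item $(x\star U)\to T$ denotes under $\gamma$ iff \eqref{eq:pi} holds, and
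then it denotes $\Pi^\star(X,F)$.
\item If $T\preceq T'$ and $T$ denotes under $\gamma$, then so does $T'$, and
$\ty\val T\gamma\subseteq\ty\val{T'}\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is an induction on $t$. For (2), each clause of the interpretation uses
only the classes and decorations of subterms, so it suffices to consider a
redex at the root. The case of $\beta$ is (1). The case of $\eta$ holds
because a decoration is determined by its applications. The case of $\iota$
follows from the equations for $\dec{\E_D}$ and $\dec c$.

In (3) it remains to see that \eqref{eq:pi} makes the program
$((x\star U)\to T)\gamma$ convertible to a member of $\cS$. In the
normalization mode this holds for $U\gamma$, and for the body by taking
$v=(x,\varepsilon)$ with $x$ fresh. Hence it holds for the function type.
Finally, (4) follows by induction on $\preceq$, for all $\gamma$ at once,
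using (2), (3) and Lemma~\ref{lem:univ}.
\end{proof}

\subsection{Fundamental theorem}

Write $\gamma\models\Gamma$ if, for each $(x:A)\in\Gamma$, the program $|A|$
denotes under $\gamma$ a semantic type containing $\gamma(x)$. A constant $C$
is \emph{valid} if $\tyof(C)$ denotes a semantic type containing $\val{|C|}$.

\begin{thm}[Fundamental theorem]\label{thm:fund}
Let $\Gamma\vdash M:T$, let the constants in $M$ be valid, and let
$\gamma\models\Gamma$. Then $T$ denotes under $\gamma$, and
$\val{|M|}\gamma\in\ty\val T\gamma$.
\end{thm}
\begin{proof}
By induction on the derivation. Variables and constants are immediate. Sorts
are handled by Lemma~\ref{lem:univ}, and subsumption by
Lemma~\ref{lem:conv}(4).

\case{Case function type.}
The induction hypotheses give \eqref{eq:pi}, where $X$ has a support below
$\kappa_i$ and each $Fv$ has one below $\kappa_j$. By Lemma~\ref{lem:prod},
the product has support $0$ if $j=0$, and a support below
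$\kappa_{\max(i,j)}$ otherwise. In the normalization mode, its program is in
$\SN$ by the induction hypothesis for $A$ and the one for $B$ at a fresh
$(x,\varepsilon)$.

\case{Case abstraction.}
Again the induction hypotheses give \eqref{eq:pi}, so the type denotes
$\Pi^\star(X,F)$. They also give $\val{|M|}(\gamma,v/x)\in Fv$ for all
$v\in X$. For an irrelevant abstraction this value is $\val{|M|}\gamma$, which
therefore lies in $\Pi^\div(X,F)$. For a relevant one,
$(\val{\lambda x.|M|}\gamma)\,v$ has the same decoration as this value and
reaches its program by one $\rhd$-step. It lies in $Fv$ by (T3).

\case{Case application.}
By Lemma~\ref{lem:conv}(3), $\val{|M|}\gamma\in\Pi^\star(X,F)$ with $X,F$ as in
\eqref{eq:pi}. Moreover $v=\val{|N|}\gamma\in X$. So the value of the erased
application lies in $Fv$, which is $\ty\val{T[|N|/x]}\gamma$ by
Lemma~\ref{lem:conv}(1).
\end{proof}

\section{Inductive Families in the Model}\label{sec:ind}

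We now choose the decorations $\dec D$ so that all constants are valid. We go
through the declarations in order, giving families not yet treated the
decoration $\emptyset$. Later choices do not disturb earlier ones, since a
declaration and the types of its constants mention no later constant. So fix a
declaration of $D$ at level $i$, and assume that all earlier constants are
valid.

\subsection{Telescopes}

An \emph{instance} of a telescope over $\gamma$ is a list of values, each in
the denotation of its declared type under $\gamma$ and the preceding values.
For an instance $\delta$, we write $\delta^+$ for its relevant entries. The
telescope is \emph{sound} over $\gamma$ if each of its types denotes under all
instances of the preceding entries. By Theorem~\ref{thm:fund}, the telescopes
of our declaration are sound, and its index lists evaluate to instances
of $\Theta$.

\begin{lem}[Instances]\label{lem:tel}
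Let $\Delta$ be sound over $\gamma$.
\begin{enumerate}
\item Over any $\gamma'\sqsupseteq\gamma$, $\Delta$ is sound and has the same
instances, with the same types.
\item In an instance, one may enlarge decorations, or restrict entries to
supports of their types. The result is an instance with the same types.
\item Let $\mu$ be $\kappa$ or some $\kappa_j$ with $j\geq1$. If the types of
$\Delta$ have supports below $\mu$ under all instances of the preceding
entries, then one bound below $\mu$ is a support of them all.
\end{enumerate}
\end{lem}
\begin{proof}
By induction along $\Delta$. In (1) and (2), the next type is evaluated in two
comparable environments. It denotes in the smaller one by soundness, so
\eqref{eq:rigid} applies. In (3), let $\rho<\mu$ work for the preceding
entries. By (2), the next type is determined by their restriction to $\rho$,
and there are fewer than $\mu$ such restrictions.
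\end{proof}

\subsection{Families and constructors}

Fix an instance $\varphi$ of $\Phi$. If $i=0$, put $\rho=0$. Otherwise let
$\rho$ be the least nonzero bound strictly above the least supports of all
types in the telescopes $\Delta$ and $\Delta\Xi_l$ of all constructors, over
$\varphi$. By Lemma~\ref{lem:tel}(3), $\rho<\kappa_i$.

Let $q$ range over the classes of the equivalence relation that $\sqsubseteq$
generates on the instances of $\Theta$ over $\varphi$. For a constructor $c$,
write $q(\delta)$ for the class of $\val{\vec u}(\varphi,\delta)$, and
$q_l(\delta,\xi)$ for that of $\val{\vec u_l}(\varphi,\delta,\xi)$. Given sets
of values $Z=(Z_q)_q$, put
\[
R_l(Z,\delta)=\{r\mid r\,\xi^+\in Z_{q_l(\delta,\xi)}
 \text{ for all instances $\xi$ of $\Xi_l$ over $(\varphi,\delta)$}\}.
\]
We define $X=(X_q)_q$ as the least $Z$ closed under the following rules.
\begin{enumerate}
\item[(I1)] If $n\in\cN$, then $(n,m)\in Z_q$ for all $m$ and $q$.
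\item[(I2)] If $t\rhd t'$ and $(t',m)\in Z_q$, then $(t,m)\in Z_q$.
\item[(I3)] Let $\delta$ be an instance of the fields of $c$, let
$r_l\in R_l(Z,\delta)$ for all $l$, and let
$\val c\,\delta^+\vec r=(t,m_0)$. Then $(t,m)\in Z_{q(\delta)}$ for all
$m\supseteq m_0\res\rho$.
\end{enumerate}

\begin{lem}\label{lem:X}\leavevmode
\begin{enumerate}
\item Each $X_q$ is a semantic type with support $\rho$.
\item If $\delta\sqsubseteq\delta'$ are instances, then $q(\delta)=q(\delta')$
and $R_l(Z,\delta)=R_l(Z,\delta')$.
\item If all $Z_q$ are semantic types with support $\rho$, then so is
$R_l(Z,\delta)$.
\item Instances $\varphi\sqsubseteq\varphi'$ of $\Phi$ yield the same classes
$q$ and the same $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Conditions (T2) and (T3) are built in. Conditions (T1) and (T4), and
$X_q\subseteq\cS\times\Dec$, follow by rule induction. For (T4), note that
$m\supseteq m_0\res\rho$ implies $m\res\rho\supseteq m_0\res\rho$. For the
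inclusion, note that in the normalization mode $\Xi_l$ has an instance, so the
program of $r_l$ is a subterm of a member of $\SN$.

(2) and (4) hold because the sets of instances and their types agree, by
Lemma~\ref{lem:tel}(1), while the computed indices are comparable and hence in
the same class.

(3) Apply Lemma~\ref{lem:prod}(1) once for each entry of $\Xi_l$, from last to
first. The intermediate assignments are families by the argument for (2). The
condition on bounds holds by the choice of $\rho$.
\end{proof}

Write $X(\varphi,\theta)$ for the set $X_q$ obtained from $\varphi$ and the
class $q$ of $\theta$. Define
\[
\dec D\cdot\vec w=
\begin{cases}
\kk\code{X(\varphi,\theta)}&\text{if some instance }(\varphi,\theta)
  \text{ of $\Phi\Theta$ is }\sqsubseteq\vec w,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
The choice of instance does not matter. Given two, enlarge the decorations of
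both to those of $\vec w$. The results are instances, and each is
$\sqsubseteq$ the other, so Lemma~\ref{lem:X}(4) applies. The map is clearly
monotone. It is continuous by Lemma~\ref{lem:tel}(2).

For every instance $(\varphi,\theta)$, the value $\val D\,\varphi\,\theta$ now
lies in $\cU_i$, and $\ty(\val D\,\varphi\,\theta)=X(\varphi,\theta)$. By
Lemma~\ref{lem:conv}(3), $D$ is valid and the type of the recursive field
$r_l$ denotes $R_l(X,\delta)$. Rule (I3) then shows that the constructors are
valid.

\subsection{Eliminators}

In rule (I3), the value $(t,m)$ forgets the irrelevant fields entirely, and it
keeps the decorations of the relevant fields only up to $\rho$. For a strong
declaration this is enough to run a branch, because a branch does not receive
the irrelevant fields.

\begin{lem}[Validity of elimination]\label{lem:elim}
Each eliminator $\E_D^j$ of the declaration is valid.
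\end{lem}
\begin{proof}
Fix $\varphi$ and a motive $P$ in the denotation of its type. For
$\theta\in q$ and $z\in X_q$, the semantic type $\ty(P\,\theta\,z)$ is defined
and has a support below $\kappa_j$. By \eqref{eq:rigid}, it depends on
$\theta$ only through $q$. Call it $Q_q(z)$. Again by \eqref{eq:rigid},
$Q_q(z)=Q_q(z')$ whenever $z\sqsubseteq z'$ in $X_q$. Since $D$ and its
constructors are valid, Lemma~\ref{lem:conv}(3) shows that the branch types
and $\tyof(\E_D^j)$ denote.

Fix branches $\vec b$ in their types and put $e=\val{\E_D}\,\vec b$. Call
$z\in X_q$ \emph{good} (for $q$) if $e\,z\in Q_q(z)$. We must show that every
$z\in X_q$ is good. Let
\[
Y_q=\{(t,m)\in X_q\mid(t,m')\text{ is good for all }m'\supseteq m\res\rho\}.
\]
It suffices to show that $Y$ is closed under the three rules.

\case{Case (I1).}
By Lemma~\ref{lem:cr}(3), $e\,(n,m')$ has decoration $\varepsilon$. Its
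program is in $\cN$, so (T2) applies.

\case{Case (I2).}
The values $e\,(t,m')$ and $e\,(t',m')$ have the same decoration, their
programs are related by $\rhd$, and $Q_q(t,m')=Q_q(t',m')$. So (T3) applies.

\smallskip
These two cases and the definition of $Y$ already show that each $Y_q$ is a
semantic type with support $\rho$.

\case{Case (I3).}
Call $(\delta,\vec r\,)$ a \emph{presentation} if $\delta$ is an instance of
the fields of $c$ and $r_l\in R_l(Y,\delta)$ for all $l$. For a presentation
we have $\val c\,\delta^+\vec r\in X_{q(\delta)}$. Let $h_l$ be the value of
$\lambda\Xi_l^+.\,\E_D\,\vec b\,(r_l\,\Xi_l^+)$. For each instance $\xi$, the
value $h_l\,\xi^+$ has the decoration of $e\,(r_l\,\xi^+)$ and reaches its
program by $\rhd$-steps. Since $r_l\,\xi^+$ is good, (T3) shows that $h_l$
lies in the denotation of its type in $B_c$. Hence every presentation
satisfies
\begin{equation}\label{eq:branch}
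b_c\,\delta^+\vec r\,\vec h\in Q_{q(\delta)}(\val c\,\delta^+\vec r\,).
\end{equation}

Now fix a presentation. Put $q=q(\delta)$ and
$w=\val c\,\delta^+\vec r=(t,m_0)$, and let $z=(t,m)$ with
$m\supseteq m_0\res\rho$. Every $m'\supseteq m\res\rho$ satisfies the same
inclusion, so it suffices to show that $z$ is good. We have $Q_q(z)=Q_q(w)$,
because $z\sqsupseteq w\res\rho\sqsubseteq w$ in $X_q$.

Suppose $j=0$. The program of $e\,z$ reaches the program in \eqref{eq:branch}
by one $\rhd$-step. Membership in $Q_q(z)$ depends on the program alone, so
$z$ is good.

Suppose $j\geq1$, so that the declaration is strong. Then $\rho$ is a support
of the type of each relevant entry of $\delta$. By Lemma~\ref{lem:X}(3), it is
also a support of each $R_l(Y,\delta)$. Obtain $(\delta_1,\vec r_1)$ from
$(\delta,\vec r\,)$ by restricting the members of $\delta^+\vec r$ to $\rho$.
Obtain $(\delta_2,\vec r_2)$ by giving the $k$th of these members the
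decoration $m\cdot\sigma_k$ instead. In both cases the irrelevant entries are
unchanged. By Lemma~\ref{lem:res},
\[
(m_0\cdot\sigma_k)\res\rho\ \subseteq\ (m_0\res\rho)\cdot\sigma_k
\ \subseteq\ m\cdot\sigma_k,
\]
and $m_0\cdot\sigma_k$ is the original decoration of the $k$th member.
Therefore
\[
(\delta,\vec r\,)\sqsupseteq(\delta_1,\vec r_1)\sqsubseteq(\delta_2,\vec r_2).
\]
By Lemmas~\ref{lem:tel}(2) and \ref{lem:X}(2), all three are presentations
with class $q$. It follows that
$Q_q(\val c\,\delta_2^+\vec r_2)=Q_q(w)=Q_q(z)$. Apply \eqref{eq:branch} to
$(\delta_2,\vec r_2)$. By the equation for $\dec{\E_D}$, the resulting member
of $Q_q(z)$ has exactly the decoration of $e\,z$. Its program is reached from
that of $e\,z$ by one $\rhd$-step. By (T3), $z$ is good.
\end{proof}

This completes the treatment of one declaration. After all of them have been
treated, every constant is valid, and Theorem~\ref{thm:fund} applies to all
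derivations, in both modes.

\section{Meta-theoretic Consequences of the Model}\label{sec:meta}

\subsection{Normalization}

\begin{thm}[Strong normalization]\label{thm:sn}
Let $\Gamma$ be well-formed and $\Gamma\vdash M:T$. Then $|M|$ is strongly
$\beta\eta\iota$-normalizing, and $T$ has a normal form.
\end{thm}
\begin{proof}
Use the normalization mode and the environment $\gamma(x)=(x,\varepsilon)$. By
induction along $\Gamma$, Theorem~\ref{thm:fund} and (T2) give
$\gamma\models\Gamma$. By Theorem~\ref{thm:fund} again, $|M|$ is the program
of a member of a semantic type, so $|M|\in\SN$. Also $T$ denotes, so it is
convertible to a member of $\SN$.
\end{proof}

The context need not be consistent. In particular, false irrelevant hypotheses
cannot make an erased program loop.

\subsection{Consistency and canonicity}

Call $\Gamma$ \emph{realizable} if some $\gamma\models\Gamma$ exists in the
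evaluation mode. The empty context is realizable.

\begin{thm}[Consistency and canonicity]\label{thm:canon}
Let $\gamma\models\Gamma$ in the evaluation mode.
\begin{enumerate}
\item There is no $M$ with $\Gamma\vdash M:\Emp$.
\item If $\Gamma\vdash M:D\,\vec t$, with $D$ fully applied, then $|M|\gamma$
reduces to a constructor of $D$ applied to all of its relevant arguments.
\item If $\Gamma\vdash M:\Nat$, then $|M|\gamma$ reduces to a numeral.
\end{enumerate}
\end{thm}
\begin{proof}
In (2), Theorem~\ref{thm:fund} shows that $D\,\vec t$ denotes. By the
definition of $\dec D$, it denotes some $X_q$, and this set contains
$\val{|M|}\gamma$. Rule (I1) is vacuous in the evaluation mode, so the claim
follows by induction on (I2) and (I3). Part (1) is the case without
constructors, and (3) follows by the same rule induction.
\end{proof}

\subsection{Decidability}

\begin{lem}[Correctness of inference]\label{lem:infer}
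Let $\Gamma$ be well-formed.
\begin{enumerate}
\item $\infer(\Gamma,M)$ terminates. If it returns $T_0$, then
$\Gamma\vdash M:T_0$.
\item If $\Gamma\vdash M:T$, then $\infer(\Gamma,M)$ returns some
$T_0\preceq T$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By induction on $M$. A context is extended only by a type that has been
checked, so it stays well-formed. The procedure normalizes only results of
recursive calls. These are derivable types, which have normal forms by
Theorem~\ref{thm:sn}. Each successful case is an instance of the corresponding
typing rule, preceded by subsumption.

(2) By induction on the derivation. Subsumption is handled by transitivity. By
Lemmas~\ref{lem:cr} and \ref{lem:sub}, a subtype of $\Set_i$ normalizes to
some $\Set_{i'}$ with $i'\leq i$. This settles abstractions, and it settles
function types because $\imax$ is monotone. For an application, the same
lemmas show that the inferred subtype of $(x\star U)\to T$ normalizes to
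$(x\star U')\to T'$ with $U'\approx U$ and $T'\preceq T$. So the check on the
argument succeeds, and $T'[|N|/x]\preceq T[|N|/x]$.
\end{proof}

\begin{thm}[Decidability of \ICIC]
Well-formedness of contexts is decidable. In a well-formed context $\Gamma$,
typability is decidable and every typable expression has a least type. If $A$
has a sort in $\Gamma$, then $\Gamma\vdash M:|A|$ is decidable.
\end{thm}
\begin{proof}
Check a context entry by entry, using Lemma~\ref{lem:infer}. The same lemma
gives the claims on typability and least types. For the last claim, normalize
$\infer(\Gamma,M)$ and $|A|$, which is possible by Theorem~\ref{thm:sn}, and
compare the results by Lemma~\ref{lem:sub}.
\end{proof}

\section{Extensions}\label{sec:ext}

\paragraph{Classical reasoning and erased termination proofs.}
Axioms are entries of the context, so they affect neither normalization nor
decidability. By Theorem~\ref{thm:canon}, realizable axioms also preserve
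consistency, and programs that use them can be run. Consider the following, at
arbitrary levels.
\begin{align*}
\mathsf{abort}&:\forall(A:\Set_i)(e:\Emp).\ A\\
\mathsf{dne}&:\forall(A:\Set_i)(h:(A\to\Emp)\to\Emp).\ \|A\|\\
\mathsf{fix}&:\forall(A:\Set_i)(R:A\to A\to\Set_j)(P:A\to\Set_k).\\
&\qquad\bigl(\forall(x:A).\ (\forall(y:A)(h:R\,y\,x).\ P\,y)\to P\,x\bigr)\to{}\\
&\qquad\forall(x:A)(a:\mathsf{Acc}\,A\,R\,x).\ P\,x
\end{align*}
Here $\mathsf{Acc}\,A\,R:A\to\Set_0$ has one constructor. It has a field
$x\div A$, a recursive field of type
$(y:A)\to R\,y\,x\to\mathsf{Acc}\,A\,R\,y$, and index $x$.

\begin{thm}
Every context consisting of these axioms is realizable. One may realize
$\mathsf{abort}$ by any value, $\mathsf{dne}$ by $\val{\mathsf{sq}}$, and
$\mathsf{fix}$ by the value of Turing's fixed-point combinator $\mathsf Y$.
\end{thm}
\begin{proof}
The three types denote by Theorem~\ref{thm:fund}. The first is an intersection
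over the empty set, so it contains every value. For the second, if $\ty(A)$ is
empty, then $A\to\Emp$ contains every value, and there is no $h$. Otherwise
$\val{\mathsf{sq}}$ lies in $\|A\|$ by (I3).

For the third, fix $A,R,P$ and a step function $f$, and let
$g=\val{\mathsf Y}\,f$. The program of $g$ reaches that of $f\,g$ by two
$\rhd$-steps, and their decorations agree by Lemma~\ref{lem:conv}(2). We show
by rule induction that if $X_q$ has a member, then $g\in\ty(P\,x)$ for all
$x\in q$. Only (I3) needs attention. Let $x_0$ be the field. The induction
hypothesis gives $g\in\ty(P\,y)$ for every $y$ such that $\ty(R\,y\,x_0)$ is
inhabited. Hence $f\,g\in\ty(P\,x_0)$, and $g\in\ty(P\,x_0)$ by (T3). By
\eqref{eq:rigid}, this type is the same for all $x$ in the class of $x_0$.
\end{proof}

In the terminology of Abel and Scherer, the accessibility proof of
$\mathsf{fix}$ is erased externally: $\mathsf{fix}$ is inert during type
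checking and unfolds freely at run time.

\paragraph{Limits.}
The condition on strong declarations cannot simply be dropped. A type in
$\Set_0$ with a relevant field $X:\Set_0$ and large elimination has $\Set_0$
as a retract, which leads to Girard's paradox~\cite{Coq86,Hur95}. We also keep
the scrutinee of every eliminator relevant. Abel and Coquand~\cite{AC20} show
that, with impredicativity, a cast that computes without inspecting its
equality proof destroys normalization.

\section{Conclusions}

Parametric irrelevance is compatible with impredicativity, cumulative
universes and inductive families with large eliminations. The resulting
calculus is strongly normalizing, consistent and decidable. It needs only two
function spaces, and a relevant function may compute a type by recursion on
an argument that is parametric in the surrounding term.

Our results concern untyped $\beta\eta\iota$-conversion of erasures, as in the
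calculi descending from Miquel's. They do not cover type-directed laws such as
$\eta$ for the unit type, which motivated the typed equality of Abel and
Scherer. Nested and coinductive types are outside our schema. Finally, we have
not determined how much of the large cardinal assumption is necessary.

\end{document}
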